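\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ofM}{\overline{\mathfrak{M}}}
\newcommand{\Pri}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pfd}{\mathrm{pfd}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
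\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator*{\colim}{colim}

\title[Lim-perfectoid splitting of lifts]{Lim-perfectoid splitting for lifts of quasi-$F$-split varieties and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshikawa proved that a lift of a quasi-$F$-split complete intersection is perfectoid pure. We prove a global version that needs no defining equations: every lift of a smooth quasi-$F$-split variety with ramification index less than $p$ is lim-perfectoid split, provided that the variety is Fano, or that the lift has trivial canonical bundle and the middle crystalline cohomology is torsion-free. We also determine all lim-perfectoid split lifts of K3 surfaces to the Witt vectors. The only lifts that do not split occur for supersingular surfaces in characteristic two. Their reductions modulo $4$ form an affine subspace of codimension $\sigma-1$, where $\sigma$ is the Artin invariant.
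\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Perfectoid rings allow arguments with the Frobenius map to be carried over to mixed characteristic. The local counterparts of $F$-purity are perfectoid purity and lim-perfectoid purity, introduced in \cite{BMP}. Globally, a $p$-adic formal scheme $X$ is called \emph{lim-perfectoid split} if the map
\[
\sO_X\to\sO_{X,\pfd}
\]
to the cohomology of its perfectization has a retraction in the derived category (\cite{Bha}, \cite{IY}). As with $F$-splitting, this condition gives vanishing theorems of Kodaira and Akizuki--Nakano type; see the introduction of \cite{IWY}.

It is natural to ask which conditions on the special fiber force such a splitting. For complete intersections, an answer is given by Yobuko's notion of \emph{quasi-$F$-splitting}, which for a Calabi--Yau variety means that the Artin--Mazur height is finite \cite[Theorem 4.5]{Yob}. Indeed, Yoshikawa \cite[Theorem A]{YosA} proved that a $p$-torsion-free complete intersection with quasi-$F$-split reduction is perfectoid pure. Ishizuka--Yoshikawa \cite{IY} deduced global splittings by applying this to section rings.

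The question is much less understood when no section ring is a complete intersection, even for K3 surfaces. Ishizuka--Waldron--Yoshikawa \cite[Theorem C]{IWY} treat a K3 surface of finite height having a crepant model with a complete intersection section ring. They show that its canonical lift splits in the ordinary case, and that some lift splits when $p>2$. They also point out that inversion of adjunction cannot at present decide the question for the other section rings.

The aim of this paper is to remove the complete intersection hypothesis, and to solve the problem completely for lifts of K3 surfaces to the Witt vectors.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $W:=W(k)$. Let $V$ be the ring of integers of a finite extension of $W[1/p]$ of degree $e$.

\begin{theo}[see Theorem \ref{thm:main}]\label{intro:A}
Let $X$ be a smooth proper formal scheme over $V$ whose special fiber $Y$ is connected, of dimension $d\geq1$, and quasi-$F$-split. Assume that $e\leq p-1$ and that one of the following holds.
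\begin{itemize}
\item[(a)] $\omega_{X/V}$ is trivial and $H^d_{\crys}(Y/W)$ is torsion-free.
\item[(b)] $Y$ is Fano.
\end{itemize}
Then $X$ is lim-perfectoid split.
\end{theo}
\noindent
There is no restriction on $d$ or on the quasi-$F$-split height. The bound on $e$ is optimal for every $p$ (Example \ref{eg:sharp}). We do not know whether the hypothesis on torsion in (a) can be dropped.

\begin{coro}[Example \ref{eg:CY}]\label{intro:B}
Let $Y$ be a Calabi--Yau variety of dimension $d\geq2$ and finite Artin--Mazur height such that $H^d_{\crys}(Y/W)$ is torsion-free. Then every lift of $Y$ to $W$ is lim-perfectoid split.
\end{coro}

For K3 surfaces we can also handle infinite height. Recall that the lifts of a K3 surface $Y$ to $W_2(k)$ form an affine space under the $20$-dimensional vector space $H^1(Y,T_Y)$.

\begin{theo}[see Theorem \ref{thm:K3}]\label{intro:C}
Let $Y$ be a K3 surface over $k$ and $X$ a formal lift of $Y$ to $W$.
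\begin{itemize}
\item[(1)] If $p>2$, or if $Y$ has finite height, then $X$ is lim-perfectoid split.
\item[(2)] Suppose that $p=2$ and that $Y$ is supersingular with Artin invariant $\sigma$. There is an affine subspace $Z_Y$ of codimension $\sigma-1$ in the space of lifts of $Y$ to $W_2(k)$, depending only on $Y$, such that
\[
X\text{ is not lim-perfectoid split}\iff X\otimes_WW_2(k)\in Z_Y.
\]
\end{itemize}
In particular, in case \textup{(2)} no lift splits if $\sigma=1$. If $\sigma\geq2$, then $Y$ has a projective lift that splits and a projective lift that does not.
\end{theo}

\subsection{Strategy of the proof of Theorem \ref{intro:A}}
Let $\Pri$ be the prismatic cohomology of $X$ over the Breuil--Kisin prism $W[[u]]$, and let $\eta$ be a generator of $H^d(Y,\omega_Y)$.

\textbf{Step 1.} We reduce the problem to showing that $\varphi^n(\eta)$ is nonzero modulo $(p,u^{p^n})$ for every $n$ (Proposition \ref{prop:criterion}). Conditions (a) and (b) are used only to control torsion.

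\textbf{Step 2.} We avoid computing $\varphi^n$ by iterating a first-order operation. Since $e<p$, a class $y$ modulo $(p,u)$ determines $\varphi(y)$ modulo $(p,u^{e+1})$. Proposition \ref{prop:step} gives a dichotomy. Either the leading term of $\varphi(y)$ comes from a nonzero coherent cohomology class, or $\varphi(y)=u^ey'$ with $y'$ governed by the Cartier operator.

\textbf{Step 3.} Starting from $\eta$, we show that if the second alternative occurs $h$ times in a row, then $Y$ is not $h$-quasi-$F$-split. Hence the process returns to a nonzero coherent class, and Serre duality takes that class back to $\eta$. If $\varphi^n$ killed $\eta$, then so would $\varphi^{n-1}$, which leads to a contradiction.

For Theorem \ref{intro:C} (2), the first-order operation is a semilinear endomorphism of a $\sigma$-dimensional space. The lift fails to split exactly when this endomorphism is nilpotent. Changing the lift perturbs it by a map of rank at most one, and we determine which perturbations are nilpotent.

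\subsection{Related work}
\begin{itemize}
\item For complete intersections, \cite{YosA} and \cite{IY} give the stronger property of perfectoid splitting, which we do not address. Calabi--Yau hypersurfaces with $p$ larger than the dimension and prime to the degree are treated in \cite{YosC}.
\item Ishizuka--Yoshikawa \cite{IY} showed that a Calabi--Yau hypersurface of infinite height in characteristic two has both split and non-split lifts.
\item For hypersurfaces, heights are computed by iterating one operator defined modulo $p^2$; this is the Fedder type criterion of Kawakami--Takamatsu--Yoshikawa \cite{KTY}. Step 2 is a cohomological form of that technique, and the exponents of $u$ play the role of Yoshikawa's splitting-order sequence \cite{YosB}. Takamatsu--Yoshikawa \cite{TY} used the same operator to compute Artin invariants of K3 hypersurfaces.
\item The use of the sheaves $B_m$ in Step 3 goes back to van der Geer--Katsura \cite{GK} and Yobuko \cite{Yob}.
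\end{itemize}

\subsection{Notation and terminologies}
\begin{itemize}
\item Formal schemes over $V$ are $p$-adic. A \emph{lift} is a smooth proper formal scheme with the given special fiber.
\item $F$ denotes the absolute Frobenius, and $L^n$ means $L^{\otimes n}$.
\item We fix a uniformizer $\pi\in V$ with Eisenstein polynomial $E(u)$. We put $\fS:=W[[u]]$ with $\varphi(u)=u^p$, so that $\fS/E=V$ and $E\equiv u^e \bmod p$. If $V=W$, we take $E=u-p$.
\item Quotients of complexes are derived quotients.
\end{itemize}

\section{Preliminaries}
\begin{conv}\label{conv:X}
Throughout the paper, $X$ is a smooth proper formal scheme over $V$ with connected special fiber $Y$ of dimension $d\geq1$. We write $\omega$ for both $\omega_{X/V}$ and $\omega_Y$, and fix a generator $\eta$ of $H^d(Y,\omega)$.
\end{conv}

\subsection{Quasi-$F$-splitting}
Let $Z^1\subset F_*\Omega^1_Y$ be the sheaf of closed forms and $C\colon Z^1\to\Omega^1_Y$ the Cartier operator. Put $B_1:=d(F_*\sO_Y)$. Inductively, let $B_{m+1}\subset F^m_*Z^1$ be the inverse image of $B_m\subset F^m_*\Omega^1_Y$ under $C$. This gives an exact sequence
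\begin{equation}\label{eq:MV}
0\to B_{m+1}\to F^m_*Z^1\oplus B_m\to F^m_*\Omega^1_Y\to0.
\end{equation}

Put $Q_m:=F_*(W_m\sO_Y/p)$. Then $Y$ is \emph{$m$-quasi-$F$-split} if and only if the map $\sO_Y\to Q_m$, $a\mapsto[a^p]$, splits \cite[Proposition 2.8]{KTY}. It is \emph{quasi-$F$-split} if this holds for some $m$. Serre's isomorphism $F_*W_m\sO_Y/W_m\sO_Y\cong B_m$ gives exact sequences
\[
0\to\sO_Y\to Q_m\to B_m\to0,
\]
under which the restriction $Q_{m+1}\to Q_m$ induces $C\colon B_{m+1}\to B_m$ (see \cite{Yob}). The connecting maps
\[
\partial_m\colon H^{d-1}(Y,B_m\otimes\omega)\to H^d(Y,\omega)
\]
therefore satisfy $\partial_{m+1}=\partial_m\circ C$.

\begin{lem}\label{lem:qFs}
$Y$ is $m$-quasi-$F$-split if and only if $\partial_m=0$.
\end{lem}
\begin{proof}
The map $\mathrm{Hom}(Q_m,\sO_Y)\to H^0(\sO_Y)$ is Serre dual to $H^d(\omega)\to H^d(Q_m\otimes\omega)$.
\end{proof}

\subsection{Prismatic cohomology}
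Let $\Pri:=\Pri_{X/\fS}$ and $\Pri^{(1)}:=\Pri\otimes_{\fS,\varphi}\fS$. Let $\widetilde\varphi\colon\Pri^{(1)}\to\Pri$ be the linearization of $\varphi$, and put $\sA:=\Pri/(p,u)$. We use the following facts from \cite[Theorems 1.8 and 15.3]{BS}, \cite[Section 5]{BL} and \cite[Section 8.1]{BMS2}.

\begin{itemize}
\item[(P1)] $\Pri$ commutes with base change of bounded prisms, and $\Pri/E$ is an $\sO_X$-algebra. The complex $\Pri^{(1)}/u$ computes the crystalline cohomology of $Y$. The map $x\mapsto x\otimes1$ identifies $\sA$ with $F_*\Omega^\bullet_Y$ as an $\sO_Y$-algebra. In particular, $\mathcal H^i(\sA)\cong\Omega^i_Y$ and $\tau_{\leq1}\sA=[F_*\sO_Y\to Z^1]$.
\item[(P2)] $R\Gamma(X,\Pri)$ is a perfect complex over $\fS$. The map $\widetilde\varphi$ has an inverse up to multiplication by $E^d$. Consequently each $H^i(X,\Pri)[1/p]$ is free over $\fS[1/p]$ \cite[Proposition 4.3]{BMS1}.
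\item[(P3)] The first step of the Nygaard filtration gives a fiber sequence of $\Pri^{(1)}$-modules
\[
\sN\to\Pri^{(1)}\to\sO_X,
\]
compatible with base change. The reduction of $\widetilde\varphi$ modulo $E$ is the composite $\Pri^{(1)}\to\sO_X\to\Pri/E$. On $\sN$ we have $\widetilde\varphi=E\varphi_1$ for a map $\varphi_1\colon\sN\to\Pri$.
\item[(P4)] Modulo $(p,u)$, the map $\sN\to\Pri^{(1)}$ factors through $F_*\Omega^{\geq1}_Y$, and $\varphi_1$ factors through $F_*\tau_{\leq1}\sA$. These factorizations are $\sO_Y$-linear. The two resulting maps $\sN/(p,u)\to F_*\Omega^1_Y[-1]$ agree up to a nonzero constant.
\end{itemize}

By base change, (P4) is a statement about $Y$ alone. There $\sN/u$ is the subcomplex of the de Rham--Witt complex obtained by replacing $W\sO_Y$ with the image of the Verschiebung. The last assertion says that $\varphi/p$ induces the inverse Cartier operator on one-forms.

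\subsection{Lim-perfectoid splitting}
The complex $\sO_{X,\pfd}$ is the cohomology of the reduced structure sheaf on the site of perfect prisms over $X$. Let $V_\infty$ be the $p$-adic completion of $V[\pi^{1/p^\infty}]$. By \cite[Definition 8.2 and Proposition 8.5]{BS}, the corresponding complex for $X_{V_\infty}$ is
\[
\sP:=\Bigl(\colim_\varphi\Pri\Bigr)^{\wedge}/E.
\]
Thus we have maps $\sO_X\to\sO_{X,\pfd}\to\sP$, and
\begin{equation}\label{eq:P}
\sP/\pi^m=\colim_n\Pri/(\varphi^n(E),u^{mp^n}),\qquad \sP/\pi=\colim_n\Pri/(p,u^{p^n}).
\end{equation}

\begin{thm}[{\cite[Theorem 2.6]{IWY}}]\label{thm:IWY}
$X$ is lim-perfectoid split if and only if the map
\[
H^{d+1}_{(\pi)}(X,\omega)\to H^{d+1}_{(\pi)}(X,\omega\otimes\sO_{X,\pfd})
\]
is injective.
\end{thm}
\noindent
Here $H^{d+1}_{(\pi)}(X,-)=\colim_mH^d(X,-/\pi^m)$. The source is isomorphic to $V[1/\pi]/V$, and its socle is generated by $\eta$.

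\section{A Frobenius criterion for lim-perfectoid splitting}
In this section, we express lim-perfectoid splitting in terms of the iterates $\varphi^n(\eta)$.

\begin{defn}\label{defn:H}
Put $\sA_m:=\Pri/(p,u^m)$. For $1\leq m\leq p^n$, we regard $\sA_m$ as an $\sO_Y$-algebra through
\[
\sO_Y\to\sA\xrightarrow{\varphi^n}\sA_{p^n}\to\sA_m.
\]
For a line bundle $L$ on $Y$, we set
\[
H_n(L,m):=H^d(Y,\sA_m\otimes_{\varphi^n}L).
\]
These groups are functorial in $L$, and we have maps
\[
u^a\colon H_n(L,m)\to H_n(L,m+a),\qquad\varphi\colon H_n(L,m)\to H_{n+1}(L,pm),
\]
the first for $m+a\leq p^n$. Since $\varphi$ is the $p$-th power map modulo $p$ on every prism, we have $H_{n+1}(L,m)=H_n(L^p,m)$ for $m\leq p^n$.

We say that $y\in H_0(L,1)$ is \emph{killed at level $n$} if $\varphi^n(y)=0$ in $H_n(L,p^n)$. It is then killed at all higher levels. We use the same term for a class in $H^d(Y,L)$, meaning its image in $H_0(L,1)$.
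\end{defn}

\begin{conv}\label{conv:ab}
In the rest of this section, we assume that one of the following holds.
\begin{itemize}
\item[(a)] $\omega_{X/V}$ is trivial and $H^d_{\crys}(Y/W)$ is torsion-free.
\item[(b)] $Y$ is a quasi-$F$-split Fano variety.
\end{itemize}
\end{conv}

\begin{lem}\label{lem:torsion}
The following maps are injective.
\begin{itemize}
\item[(1)] $u^a\colon H_n(L,m)\to H_n(L,m+a)$, for $L=\omega^r$ with $r\geq1$ and $m+a\leq p^n$.
\item[(2)] $\pi^{m-1}\colon H^d(X,\omega\otimes\sP/\pi)\to H^d(X,\omega\otimes\sP/\pi^m)$, for $m\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
First, we assume (a). Represent $R\Gamma(X,\Pri)$ by a minimal complex $K^\bullet$ of finite free $\fS$-modules, and let $D\colon K^{d-1}\to K^d$ be its differential. The image of $D\bmod u$ is contained in $p(K^d/u)$ by minimality. It is also saturated, because $H^d_{\crys}(Y/W)$ is torsion-free. Hence $D\equiv0\bmod u$. By (P2), the image of $D[1/p]$ is a direct summand of $K^d[1/p]$, so $D=0$.

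It follows that $H^d(K^\bullet\otimes N)\subset K^d\otimes N$ for every $\fS$-module $N$. Thus the functor $N\mapsto H^d(K^\bullet\otimes N)$ preserves injections. We obtain (1) by applying it to $u^a\colon\fS/(p,u^m)\to\fS/(p,u^{m+a})$. We obtain (2) by applying it to
\[
u^{(m-1)p^n}\colon\fS/(\varphi^n(E),u^{p^n})\to\fS/(\varphi^n(E),u^{mp^n})
\]
and taking the colimit in \eqref{eq:P}.

Next, we assume (b). Petrov \cite{Pet} proved that a smooth projective quasi-$F$-split variety satisfies $H^j(\Omega^i_Y\otimes A^{-1})=0$ for $A$ ample and $i+j<d$. By (P1), we have $H^{d-1}(\sA\otimes\omega^r)=0$ for all $r\geq1$. The $u$-adic filtration then gives $H^{d-1}(\sA_a\otimes_{\varphi^n}\omega^r)=0$ for $a\leq p^n$, which implies (1). By \eqref{eq:P}, we also get $H^{d-1}(\omega\otimes\sP/\pi)=0$. Hence $H^{d-1}(\omega\otimes\sP/\pi^{m-1})=0$, which implies (2).
\end{proof}

\begin{lem}\label{lem:level}
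Let $L=\omega^r$ with $r\geq1$, and let $0\leq a\leq p-1$. Suppose that $y\in H_0(L,1)$ and $y'\in H_0(L^p,1)$ satisfy $\varphi(y)=u^ay'$ in $H_1(L,a+1)$. If $y$ is killed at level $n$, then $y'$ is killed at level $\max\{n-1,0\}$.
\end{lem}
\begin{proof}
We may assume that $n\geq1$. Applying $\varphi^{n-1}$, we obtain
\[
u^{ap^{n-1}}\varphi^{n-1}(y')=\varphi^n(y)=0\quad\text{in }H_n(L,(a+1)p^{n-1}).
\]
By Lemma \ref{lem:torsion} (1), $\varphi^{n-1}(y')$ vanishes in $H_n(L,p^{n-1})=H_{n-1}(L^p,p^{n-1})$.
\end{proof}

\begin{prop}\label{prop:criterion}
If $\eta$ is not killed at any level, then $X$ is lim-perfectoid split. If $Y$ is a K3 surface, then the converse also holds.
\end{prop}
\begin{proof}
By \eqref{eq:P}, we have $H^d(X,\omega\otimes\sP/\pi)=\colim_nH_n(\omega,p^n)$. Suppose that $\eta$ is nonzero in this group. By Lemma \ref{lem:torsion} (2), it remains nonzero in $H^{d+1}_{(\pi)}(X,\omega\otimes\sP)$. Since $\eta$ generates the socle of $H^{d+1}_{(\pi)}(X,\omega)$, the map in Theorem \ref{thm:IWY} is injective.

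Next, let $Y$ be a K3 surface and suppose that $\eta$ vanishes in $H^2(X,\sP/\pi)$. It is enough to show that $\eta$ vanishes in $H^2(X,\sO_{X,\pfd}/\pi)$, since this rules out a retraction.

The prism $(\fS,E)$ covers the final object of the absolute prismatic site of $V$, and its self-products are completely flat over it \cite[Example 2.6]{BS2}. Passing to perfections, we obtain a cosimplicial perfectoid ring $R^\bullet$ with $R^0=V_\infty$ and with each $R^j$ completely flat over $R^0$. Descent along this cover gives
\[
R\Gamma(X,\sO_{X,\pfd}/\pi)=\mathrm{Tot}(G^\bullet),\qquad G^j:=R\Gamma(X_{R^j},\sO_{X_{R^j},\pfd}/\pi).
\]
By base change \cite[Proposition 8.13]{BS}, we have $G^j=G^0\otimes_{R^0/\pi}R^j/\pi$.

Choose a $V$-point of $X$, and let $\widetilde G^j$ be the fiber of the restriction $G^j\to R^j/\pi$ to this point. Since $H^0(Y,\sA)=k$ and $H^1(Y,\sA)=0$, formula \eqref{eq:P} shows that $\widetilde G^0\in D^{\geq2}$. By flatness, the same holds for all $\widetilde G^j$. Therefore
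\[
H^2(\mathrm{Tot}\,\widetilde G^\bullet)\to H^2(\widetilde G^0)=H^2(X,\sP/\pi)
\]
is injective. The class $\eta\in H^2(Y,\sO_Y)$ lifts to cohomology relative to the chosen point. Hence its image in $H^2(\mathrm{Tot}\,G^\bullet)$ comes from $H^2(\mathrm{Tot}\,\widetilde G^\bullet)$, and so it is zero.
\end{proof}

\section{Lifts of quasi-$F$-split varieties}
In this section, we prove Theorem \ref{intro:A}. We begin by describing the leading term of $\varphi(y)$.

\begin{prop}\label{prop:step}
Assume that $e\leq p-1$. Let $L$ be a line bundle on $Y$ and $y\in H_0(L,1)$. Then one of the following holds.
\begin{itemize}
\item[(I)] We have $y\neq0$, and there are an integer $0\leq a<e$ and a nonzero class $z\in H^d(Y,L^p)$ such that $\varphi(y)=u^az$ in $H_1(L,a+1)$.
\item[(II)] There are classes
\[
y^+\in H^d(F_*\Omega_Y^{\geq1}\otimes L),\qquad w\in H^d(\tau_{\leq1}\sA\otimes L^p)
\]
such that $y^+$ maps to $y$, and $\varphi(y)=u^ew$ in $H_1(L,e+1)$. Moreover, the images of $y^+$ and $w$ in $H^{d-1}(\Omega^1_Y\otimes L^p)$ agree up to a nonzero constant.
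\end{itemize}
\end{prop}
\begin{proof}
Put $J:=(p,u^{e+1})$. Since $e+1\leq p$, we have $\varphi((p,u))\subset J$. Thus $x\mapsto x\otimes1$ defines a map of algebras $\sA\to\Pri^{(1)}/J$, whose composite with $\widetilde\varphi$ is $\varphi$. Through this map, the fiber sequence
\[
\sN/J\to\Pri^{(1)}/J\to\sO_X/J
\]
of (P3) is $\sO_Y$-linear, and we tensor it with $L$.

The complex $\sO_X/J$ has cohomology sheaves only in degrees $-1$ and $0$, and $\mathcal H^0=\sO_X/\pi^e$. On the latter, $\sO_Y$ acts through the $p$-th power map $F\colon\sO_Y\to\sO_X/\pi^e$. Since $\dim Y=d$, we have
\[
H^d(\sO_X/J\otimes L)=H^d(X/\pi^e,F^*L).
\]
Let $g$ be the image of $y\otimes1$ in this group. By (P3), $\varphi(y)$ modulo $u^e$ is the image of $g$ under $\sO_X/\pi^e\to\sA_e$.

First, suppose that $g\neq0$. Then $y\neq0$. Let $a<e$ be the largest integer such that $g$ vanishes modulo $\pi^a$. Modulo $\pi^{a+1}$ we can write $g=\pi^az$ with $z\in H^d(Y,L^p)$, and $z\neq0$ by the choice of $a$. This gives (I).

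Next, suppose that $g=0$. Then $y\otimes1$ lifts to a class $\nu\in H^d(\sN/J\otimes L)$, and
\[
\varphi(y)=E\varphi_1(\nu)=u^e\varphi_1(\nu)\quad\text{in }H_1(L,e+1).
\]
The right-hand side depends only on $\nu$ modulo $u$. We obtain (II) by taking for $y^+$ and $w$ the two images of $\nu\bmod u$ given by (P4).
\end{proof}

\begin{lem}\label{lem:chain}
Assume that $e\leq p-1$ and that $Y$ is $h$-quasi-$F$-split. Let $y_0\in H_0(\omega,1)$ be the image of $\eta$. Whenever \textup{(II)} holds for $y_m\in H_0(\omega^{p^m},1)$, choose $w$ as in \textup{(II)} and let $y_{m+1}$ be its image in $H_0(\omega^{p^{m+1}},1)$. Then \textup{(I)} holds for $y_m$ for some $m\leq h-1$.
\end{lem}
\begin{proof}
Suppose not. Then (II) holds for $y_0,\ldots,y_{h-1}$, and we obtain classes $y_0^+,\ldots,y^+_{h-1}$ and $w_1,\ldots,w_h$, where $w_m$ maps to $y_m$.

\begin{claim}
For $1\leq m\leq h$, there is a class $b_m\in H^{d-1}(B_m\otimes\omega)$ such that $\partial_m(b_m)\neq0$, and such that $b_m$ and $w_m$ have the same image in $H^{d-1}(\Omega^1_Y\otimes\omega^{p^m})$.
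\end{claim}

We construct $b_{m+1}$ by induction on $m\geq0$. Put $L:=\omega^{p^m}$. Since $y_m$ lifts to $y_m^+$, its image in $H^d(F_*\sO_Y\otimes L)$ is zero. We first find a class $z\in H^{d-1}(Z^1\otimes L)$ that maps to $y_m$ under $Z^1[-1]\to F_*\Omega^\bullet_Y$.
\begin{itemize}
\item Let $m=0$. The subcomplex $[F_*\sO_Y\to B_1]$ is quasi-isomorphic to $\sO_Y$, and $\eta$ vanishes in $H^d(F_*\sO_Y\otimes\omega)$. So we can take $z$ to be the image of a class $b\in H^{d-1}(B_1\otimes\omega)$ with $\partial_1(b)=\pm\eta$.
\item Let $m\geq1$. The class $w_m$ lies in the cohomology of $[F_*\sO_Y\to Z^1]\otimes L$ and vanishes in $H^d(F_*\sO_Y\otimes L)$. So it comes from some $z\in H^{d-1}(Z^1\otimes L)$. By the induction hypothesis, $C(z)$ is the image of $b_m$.
\end{itemize}

The image of $z$ in $H^d(F_*\Omega_Y^{\geq1}\otimes L)$ and the class $y_m^+$ both lift $y_m$. Hence they differ by $d\xi$ for some $\xi\in H^{d-1}(F_*\sO_Y\otimes L)$. Adding $d\xi$ to $z$ (and to $b$ if $m=0$) changes neither $C(z)$ nor $\partial_1(b)$. We may therefore assume that $z$ maps to $y_m^+$.

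If $m=0$, we put $b_1:=b$. If $m\geq1$, then \eqref{eq:MV} gives a class $b_{m+1}\in H^{d-1}(B_{m+1}\otimes\omega)$ mapping to $(z,b_m)$, and $\partial_{m+1}(b_{m+1})=\partial_m(b_m)\neq0$. In both cases, $b_{m+1}$ and $y_m^+$ have the same image in $H^{d-1}(\Omega^1_Y\otimes L^p)$. By (II), this is also the image of $w_{m+1}$ up to a nonzero constant. Rescaling $b_{m+1}$ proves the claim.

The claim for $m=h$ gives $\partial_h\neq0$, which contradicts Lemma \ref{lem:qFs}.
\end{proof}

\begin{thm}[Theorem \ref{intro:A}]\label{thm:main}
Assume that $e\leq p-1$, that $Y$ is quasi-$F$-split, and that \textup{(a)} or \textup{(b)} of Convention \ref{conv:ab} holds. Then $X$ is lim-perfectoid split.
\end{thm}
\begin{proof}
By Proposition \ref{prop:criterion}, it is enough to show that $\eta$ is not killed at any level. Suppose that it is killed at level $n$, with $n$ minimal. We take $y_0,\ldots,y_m$ as in Lemma \ref{lem:chain}, so that
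\[
\varphi(y_j)=u^ey_{j+1}\quad(j<m),\qquad\varphi(y_m)=u^az,
\]
where $y_m\neq0$, $a<e$, and $0\neq z\in H^d(Y,\omega^{p^{m+1}})$.

If $n=0$, then Lemma \ref{lem:level} shows that all the $y_j$ are zero. This contradicts $y_m\neq0$.

If $n\geq1$, then Lemma \ref{lem:level}, applied $m+1$ times, shows that $z$ is killed at level $n-1$. Since $z\neq0$, Serre duality gives a homomorphism $\omega^{p^{m+1}}\to\omega$ on $Y$ that sends $z$ to $\eta$. By functoriality in $L$, the class $\eta$ is killed at level $n-1$. This contradicts the minimality of $n$.
\end{proof}

\section{Lifts of K3 surfaces}
\begin{conv}\label{conv:K3}
In this section, $V=W$ and $Y$ is a K3 surface. We recall from \cite{Del} that the crystalline cohomology of $Y$ is torsion-free, that its Hodge spectral sequence degenerates, and that its universal deformation ring is $W[[t_1,\ldots,t_{20}]]$. In particular, Convention \ref{conv:ab} (a) holds.

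The groups $H^i(Y,\sA)$ vanish for odd $i$. Hence $\fM:=H^2(X,\Pri)$ is free of rank $22$ and commutes with base change. We put
\[
\ofM:=\fM/p,\qquad H:=\ofM/u\ofM,\qquad H_{\crys}:=H^2_{\crys}(Y/W).
\]
By (P1), we identify $H$ semilinearly with $H^2_{\dR}(Y)=H_{\crys}/p$. We write $\Fil^2\subset\Fil^1\subset H$ for the Hodge filtration, and $\bar y\in H^1(Y,\Omega^1_Y)$ for the class of $y\in\Fil^1$. The image of $\eta$ in $H$ is nonzero, and we denote it again by $\eta$. By (P3), the endomorphism $\varphi$ of $H$ has kernel $\Fil^1$ and image $k\eta$.
\end{conv}

\subsection{Odd characteristic}
\begin{prop}\label{prop:odd}
If $p>2$, then $X$ is lim-perfectoid split.
\end{prop}
\begin{proof}
Let $v$ denote the $u$-adic order on $\ofM$. By (P2), we have $v(\varphi(x))\leq pv(x)+2$ for $x\in\ofM$. If $x$ lifts $\eta$, then $v(x)=0$, and so
\[
v(\varphi^n(x))\leq2\cdot\frac{p^n-1}{p-1}<p^n
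\]
for all $n$. The assertion follows from Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Supersingular K3 surfaces in characteristic two}
From now on, we assume that $p=2$ and that $Y$ is supersingular with Artin invariant $\sigma$. For $y\in\Fil^1$, the class $\varphi(y)\in\ofM/u^2\ofM$ is divisible by $u$. We define a $p$-linear map
\[
\psi_X\colon\Fil^1\to H\quad\text{by}\quad\varphi(y)=u\psi_X(y).
\]
Since $p=2$, a class $y\in\Fil^1$ is killed at level $n\geq1$ if and only if $\psi_X(y)$ is killed at level $n-1$.

Put $\Phi:=\varphi/p$ on $H_{\crys}[1/p]$, and let $M:=\{x\in H_{\crys}\mid\Phi(x)\in H_{\crys}\}$. By Mazur's theorem \cite[Theorem 8.26]{BO}, $M$ is the inverse image of $\Fil^1$, and every element of $\Fil^2$ lifts to some $x$ with $\Phi(x)\in pH_{\crys}$.

The fiber sequence in (P3) identifies $H^2(\sN/(p,u))$ with $M/pM$, and $\varphi_1$ with $\pm\Phi$. So the proof of Proposition \ref{prop:step} shows that $\psi_X(y)$ is the reduction of $\Phi(x)$ for some lift $x\in M$ of $y$. Since $\Phi(pH_{\crys})=\varphi(H_{\crys})$ reduces to $k\eta$, we obtain
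\begin{equation}\label{eq:psiPhi}
\psi_X(x\bmod p)\equiv\Phi(x)\mod k\eta\qquad\text{for all }x\in M.
\end{equation}
In particular, $\psi_X(\Fil^2)\subset k\eta$.

Let $\Lambda:=\NS(Y)\otimes W\subset H_{\crys}$, and let $\Lambda^\vee$ be its dual lattice. The Tate conjecture holds for $Y$ (\cite{KM}, \cite{IIK}). By \cite{Art} and \cite[II.7.2]{Ill}, we have $\NS(Y)\otimes\Z_p=H_{\crys}^{\Phi=1}$ and $p\Lambda^\vee\subset\Lambda$, and both $H_{\crys}/\Lambda$ and $\Lambda^\vee/H_{\crys}$ have length $\sigma\leq10$. We put
\[
P:=p\Lambda^\vee/pH_{\crys}\subset H.
\]
This is a $\sigma$-dimensional subspace that does not depend on $X$; compare \cite[Section 3]{Ogu}.

\begin{lem}\label{lem:P}
We have $\Fil^2\subset P\subset\Fil^1$, and $P$ is the smallest $\psi_X$-stable subspace containing $\eta$. Moreover, $X$ is not lim-perfectoid split if and only if $\psi_X^n(\eta)=0$ for some $n$.
\end{lem}
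\begin{proof}
We have $p\Lambda^\vee\subset\Lambda\subset M$, so $P\subset\Fil^1$. An element of $\Fil^2$ lifts to $p\Phi^{-1}(H_{\crys})\subset p\Lambda^\vee$, so $\Fil^2\subset P$.

A $\Phi$-stable lattice is spanned by $\Phi$-fixed vectors. Hence $\Lambda$ is the largest $\Phi$-stable lattice contained in $H_{\crys}$. Dually, $\Lambda^\vee=\sum_{j\geq0}\Phi^j(H_{\crys})$. Take $x\in H_{\crys}\setminus M$, so that $H_{\crys}=M+Wx$. Then
\[
p\Lambda^\vee=pH_{\crys}+\sum_{j\geq0}W\Phi^j(\varphi(x)),
\]
and $\varphi(x)$ reduces to a generator of $k\eta$. The minimality and stability of $P$ now follow from \eqref{eq:psiPhi}.

In particular, every $\psi_X^n(\eta)$ lies in $\Fil^1$. Thus $\eta$ is killed at level $n$ if and only if $\psi_X^n(\eta)=0$, and Proposition \ref{prop:criterion} gives the last assertion.
\end{proof}

\begin{lem}\label{lem:variation}
Let $X$ and $X'$ be lifts of $Y$ whose reductions modulo $p^2$ differ by $\theta\in H^1(Y,T_Y)$. Then
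\[
\psi_{X'}(y)=\psi_X(y)+\theta\cup\bar y\qquad\text{for all }y\in\Fil^1,
\]
where $\theta\cup\bar y\in H^2(Y,\sO_Y)=k\eta\subset H$.
\end{lem}
\begin{proof}
Choose the coordinates $t_j$ on the universal deformation so that $X$ is given by $t=0$. Let $\theta_j$ be the corresponding basis of $H^1(Y,T_Y)$, and write $\theta=\sum b_j\theta_j$. Consider the bounded prism
\[
A:=W[u,t_1,\ldots,t_{20}]/(u,t)^2,\qquad\varphi(u)=\varphi(t_j)=0,\qquad E=u-p.
\]
Let $\mathcal X$ be the universal deformation over the Artinian ring $A/E$. There are two maps of prisms $A\to\fS/u^2$, given by $t_j\mapsto0$ and by $t_j\mapsto[b_j]u$. They pull $\mathcal X$ back to $X/p^2$ and $X'/p^2$, respectively.

For $y\in\Fil^1$, the class $\varphi(y)$ is well defined in the free $A/p$-module $H^2(\mathcal X,\Pri_{\mathcal X/A})/p$. It has the form
\[
\varphi(y)=u\psi_X(y)+\sum_jt_j\kappa_j(y),\qquad\kappa_j(y)\in H.
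\]
Therefore $\psi_{X'}=\psi_X+\sum b_j\kappa_j$, and it remains to show that $\kappa_j(y)=\theta_j\cup\bar y$.

Put $B:=A/u$, and let $\mathcal Y$ be the restriction of $\mathcal X$ to $B/p$. Then
\[
H_B:=H^2_{\crys}(\mathcal Y/B)=H^2(\mathcal Y,\Pri_{\mathcal Y/B})\otimes_{B,\varphi}B.
\]
The submodule $(t)H_B$ has two natural $W$-linear complements. The first consists of the elements $m\otimes1$; it is a complement because $\varphi$ on $B$ factors through $W$. The second consists of the horizontal elements, given by the isomorphism $H_B\cong H_{\crys}\otimes_WB$ attached to the divided power ideal $(p,t)$.

Both complements are stable under the crystalline Frobenius, which kills $(t)H_B$ and has an image of rank $22$. Hence both equal the saturation of that image, and so they coincide. It follows that $y\otimes1\in H^2_{\dR}(\mathcal Y)$ is the horizontal extension of $y$.

The Gauss--Manin connection induces the cup product with the Kodaira--Spencer class on the Hodge graded pieces \cite[(1.4.1.7)]{Kat}. So the image of $y\otimes1$ in $H^2(\mathcal Y,\sO_{\mathcal Y})$ is $\sum t_j(\theta_j\cup\bar y)$; signs are irrelevant since $p=2$. By (P3) over the prism $(B,(p))$, this class maps to $\varphi(y)\bmod u$, as required.
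\end{proof}

We put $U:=P/\Fil^2\subset H^1(Y,\Omega^1_Y)$, which has dimension $\sigma-1$. We write $U^\perp\subset H^1(Y,T_Y)$ for its annihilator under the perfect pairing $\cup$.

\begin{lem}\label{lem:projective}
Every coset of $U^\perp$ in the space of lifts of $Y$ to $W_2(k)$ contains the reduction of a projective lift to $W$.
\end{lem}
\begin{proof}
The image of $\Lambda$ in $H$ has dimension $22-\sigma>\dim P$. So there is a line bundle $L$ on $Y$ with $c_1(L)\notin P$. After twisting by a $p$-th power of a sufficiently ample line bundle, we may assume that $L$ is ample. The Hodge class $\ell\in H^1(Y,\Omega^1_Y)$ of $L$ does not lie in $U$.

The deformation space of $(Y,L)$ is cut out by one equation \cite{Del}, and its tangent space is the hyperplane $\ell^\perp$. It is therefore formally smooth over $W$. Consequently, the lifts to $W_2(k)$ to which $L$ extends form a coset of $\ell^\perp$, and each of them extends to a projective lift over $W$. Since $\ell\notin U$, this coset meets every coset of $U^\perp$.
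\end{proof}

\begin{lem}\label{lem:Fil2}
We have $\psi_X(\Fil^2)=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:variation}, the restriction of $\psi_X$ to $\Fil^2$ does not depend on $X$. By Lemma \ref{lem:projective}, we may assume that $X$ is projective.

The module $H^4(X,\Pri)$ is free of rank one. By (P2) and reduction modulo $u$, the Frobenius acts on a generator by a unit multiple of $E^2$. Using this generator, we view the cup product as a bilinear form $\langle\ ,\ \rangle$ on $\fM$.

Let $\mathbb C_p$ be a completed algebraic closure of $W[1/p]$. Over $W(\mathbb C_p^\flat)$, the form becomes a unit multiple of the cup product on the \'etale cohomology of the geometric generic fiber (\cite[Theorem 1.8]{BS}, \cite[Theorem 1.8]{BMS1}). The latter is even, and $\fS/2\to\mathbb C_p^\flat$ is injective. So $q(x):=\langle x,x\rangle/2$ is a quadratic form on $\fM$. On $\ofM$ we have
\[
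\langle x,x\rangle=0,\qquad\langle\varphi(x),\varphi(x')\rangle=\varepsilon u^2\langle x,x'\rangle^2,\qquad q(\varphi(x))=\varepsilon u^2q(x)^2
\]
for some $\varepsilon\in k[[u]]^\times$.

Let $y\in\ofM$ lift a generator of $\Fil^2$, and let $x\in\ofM$ lift an element outside $\Fil^1$. Then $\langle y,x\rangle$ is a unit, and $\xi:=\varphi(x)$ lifts a generator of $k\eta$. Since $\psi_X(\Fil^2)\subset k\eta$, we can write
\[
\varphi(y)=cu\xi+u^2z,\qquad c\in k,\ z\in\ofM.
\]
Pairing with $\xi$, we see that $\langle z,\xi\rangle=\varepsilon\langle y,x\rangle^2$ is a unit. Since $q(\xi)$ is divisible by $u^2$, we also have
\[
\varepsilon u^2q(y)^2=q(\varphi(y))\equiv cu^3\langle z,\xi\rangle\mod u^4.
\]
The left-hand side is zero or has even $u$-adic order, so $c=0$.
\end{proof}

\begin{thm}[Theorem \ref{intro:C}]\label{thm:K3}
Let $Y$ be a K3 surface over $k$, of arbitrary characteristic $p>0$. If $p>2$ or $Y$ has finite height, then every lift of $Y$ to $W$ is lim-perfectoid split. Otherwise, there is a coset $Z_Y$ of $U^\perp$ such that a lift $X$ is not lim-perfectoid split if and only if $X/p^2\in Z_Y$.
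\end{thm}
\begin{proof}
The case $p>2$ is Proposition \ref{prop:odd}. If $Y$ has finite height, then it is quasi-$F$-split by \cite[Theorem 4.5]{Yob}, and Theorem \ref{thm:main} applies. So we assume that $p=2$ and that $Y$ is supersingular.

Put $s:=\sigma-1$, and let $v_0\in U$ be the image of $\eta$. By Lemmas \ref{lem:P} and \ref{lem:Fil2}, $\psi_X$ induces a $p$-linear endomorphism $\overline\psi_X$ of $U$. The vectors $\overline\psi_X^{\,j}(v_0)$ for $0\leq j<s$ form a basis of $U$. Moreover, $X$ is not lim-perfectoid split if and only if $\overline\psi_X$ is nilpotent, that is, if and only if $\overline\psi_X^{\,s}(v_0)=0$.

We fix one lift $X$ and put $v_j:=\overline\psi_X^{\,j}(v_0)$. By Lemma \ref{lem:variation}, any other lift $X'$ satisfies
\[
\overline\psi_{X'}=\overline\psi_X+\lambda(-)v_0
\]
for a $p$-linear functional $\lambda$ on $U$. The assignment $X'/p^2\mapsto\lambda$ induces a bijection between the cosets of $U^\perp$ and all such functionals. Hence it is enough to show that exactly one $\lambda$ makes this endomorphism nilpotent.

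Given $(c_0,\ldots,c_{s-1})\in k^s$, define $w_0:=v_0$ and $w_{j+1}:=\overline\psi_X(w_j)+c_jv_0$. The vectors $w_0,\ldots,w_{s-1}$ form a basis of $U$, so there is a unique $\lambda$ with $\lambda(w_j)=c_j$ for all $j<s$. Every $\lambda$ arises from exactly one tuple in this way, and then $w_j=\overline\psi_{X'}^{\,j}(v_0)$. We compute
\[
w_s=v_s+\sum_{j=0}^{s-1}c_j^{\,p^{s-1-j}}v_{s-1-j}.
\]
Since $v_0,\ldots,v_{s-1}$ is a basis and $k$ is perfect, exactly one tuple gives $w_s=0$.
\end{proof}

The subspace $U^\perp$ has codimension $\sigma-1$. Together with Lemma \ref{lem:projective}, this gives the remaining assertions of Theorem \ref{intro:C}.

\section{Examples}
\begin{eg}[Calabi--Yau varieties of finite height]\label{eg:CY}
Let $Y$ be as in Corollary \ref{intro:B}, and let $X$ be a lift to $V$ with $e\leq p-1$. Since $H^1(Y,\sO_Y)=0$, the trivialization of $\omega_Y$ lifts to $X$. By \cite[Theorem 4.5]{Yob}, $Y$ is quasi-$F$-split. Hence $X$ is lim-perfectoid split by Theorem \ref{thm:main}. Taking $V=W$, we obtain Corollary \ref{intro:B}.
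\end{eg}

\begin{eg}[Optimality of the bound on ramification]\label{eg:sharp}
Let $X_0$ be a lift to $W$ of a K3 surface $Y$ of finite height at least two. Suppose that $e\geq p$, and put $X:=X_0\otimes_WV$. Then $(p,u^p)=(E,u^p)$, so $\sA_p$ is an $\sO_X/\pi^p$-algebra. The class $\varphi(\eta)\in H^2(Y,\sA_p)$ is the image of $\eta$ under
\[
\sO_Y\xrightarrow{F}\sO_Y\to\sO_Y\otimes_kV/\pi^p=\sO_X/\pi^p\to\sA_p.
\]
Since $Y$ is not ordinary, $F$ kills $H^2(Y,\sO_Y)$. Thus $\eta$ is killed at level one. By Proposition \ref{prop:criterion}, $X$ is not lim-perfectoid split, although $Y$ is quasi-$F$-split.
\end{eg}

\end{document}
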